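\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Dividing balls into congruent Baire measurable pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set is $m$-divisible if it can be partitioned into $m$ congruent pieces.
Wagon proved in 1983 that a ball in $\R^d$ is not $m$-divisible when
$2 \leq m \leq d$. We show that for $d \geq 6$ this is the only obstruction:
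the ball is $m$-divisible for every $m \geq d+1$, and the pieces can be
chosen Baire measurable. In dimensions $3$, $4$ and $5$ we obtain such
partitions for every $m \geq 8$. The previous bounds were $22$ pieces in
dimension $3$ and fewer than $20d$ pieces for $d \geq 10$, and in dimension
$5$ no partition was known. The proof uses path decompositions of acyclic
Borel graphs to solve an exact cover problem.
\end{abstract}

\maketitle

\section{Introduction}

Whether a given set can be partitioned into finitely many congruent pieces is
one of the oldest questions in the theory of geometrical paradoxes. Since the
work of Dougherty and Foreman \cite{DF}, it has emerged that decompositions
first built with the axiom of choice can often be made Baire measurable (see
\cite{MU}\cite{CMU}\cite{CGP}). Here we show that a method developed for that
purpose also yields decompositions that were not known to exist even with
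arbitrary pieces.

A subset of $\R^d$ is \define{$m$-divisible} if it can be partitioned into
$m$ pairwise congruent sets. For $d, m \geq 2$, the unit sphere of $\R^d$ is
$m$-divisible unless $m = 2$ and $d$ is odd \cite[Theorem 6.6]{TW}. Conley,
Marks, and Unger \cite{CMU} proved that on the $2$-sphere the pieces can be
Baire measurable, and Conley, Greb\'ik, and Pikhurko \cite{CGP} derived the
same conclusion in every dimension.

Solid balls are more difficult. Rotations about the center cannot suffice,
since the center belongs to exactly one piece, while an isometry that moves
the center carries part of the ball outside it. In 1949 van der Waerden
\cite{vdW} posed the problem of showing that the disc is not $2$-divisible,
and Wagon extended this fact to all dimensions. Throughout, a \define{ball}
may be either open or closed.

\begin{thm}[Wagon \cite{W}]\label{wagon}
  If $2 \leq m \leq d$, then a ball in $\R^d$ is not $m$-divisible.
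\end{thm}

Indeed, by the Lusternik--Schnirelmann theorem the closure of some piece
would contain two antipodal boundary points. Every isometry taking this piece
into the ball fixes the center, so the center would lie in all of the pieces
or in none.

This leaves the problem of deciding for which $m > d$ the ball is
$m$-divisible. Kiss and Laczkovich \cite{KL} proved that it is $m$-divisible
for all large $m$ when $3$ divides $d$, and for all $m \geq 22$ when $d = 3$.
Kiss and Somlai \cite{KS} found partitions into finitely many congruent pieces
for $d = 4$ and all $d \geq 6$, using fewer than $20d$ pieces when
$d \geq 10$. Dimension $5$ was left open. We solve the problem in every
dimension $d \geq 6$.

\begin{thm}\label{sharp}
  Suppose $d \geq 6$ and $m \geq 2$. A ball in $\R^d$ is $m$-divisible if and
  only if $m \geq d+1$. In this case the pieces can be chosen Baire
  measurable.
\end{thm}

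Theorem~\ref{sharp} follows at once from Theorem~\ref{wagon} and the next
result, which also covers lower dimensions.

\begin{thm}\label{main}
  Suppose $d \geq 3$ and $m \geq d+1$. Suppose also that $m \geq 7$ if $d$ is
  even, and $m \geq 8$ if $d$ is odd. Then for every ball $B$ in $\R^d$ there
  are a Baire measurable set $A$ and orientation-preserving isometries
  $g_1, \ldots, g_m$ such that $g_1 A, \ldots, g_m A$ partition $B$.
\end{thm}

For example, the balls in $\R^3$ and $\R^5$ are $m$-divisible for every
$m \geq 8$. Our method needs free groups of rotations, so it says nothing
about $d = 2$. For $d \geq 3$ it leaves exactly eight cases undecided.

\begin{open}
  Is the ball in $\R^d$ $m$-divisible when $d = 3$ and $4 \leq m \leq 7$,
  when $d = 4$ and $m \in \{5,6\}$, or when $d = 5$ and $m \in \{6,7\}$?
\end{open}

Our main tool is the following notion from \cite{CMU}.

\begin{defn}
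  A \define{path decomposition} of an acyclic graph is a sequence
  $P_0, P_1, \ldots$, where each $P_i$ is a set of vertex disjoint finite
  paths, such that every edge lies on exactly one of these paths, and a path
  in $P_j$ meets the paths in $\bigcup_{i<j} P_i$ only at its own endpoints.
  It is \define{Borel} if each $P_i$ is Borel, and it has \define{length at
  least $n$} if all of its paths do.
\end{defn}

The idea of \cite{CMU} is that such a decomposition reduces a labeling problem
to the task of labeling one long path whose endpoints are already labeled. We
apply it to the bipartite graph that joins each possible element $a$ of $A$ to
the points $g_1 a, \ldots, g_m a$. Unlike the graphs arising from spheres,
this graph is far from regular. A point near the boundary of the ball may have
only one or two neighbors, and such points can transmit a constraint along a
path.

In Section~\ref{covers} we show that the problem can be solved if the graph is
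nearly acyclic and its points of small degree are sparse. Our sparseness
condition is modeled on one that Conley and Miller \cite{CM} use for
matchings. In Section~\ref{stabilizers} we show that $m-1$ generic rotations
and one generic isometry have few common fixed points, which makes the graph
nearly acyclic. In Section~\ref{division} we place these isometries close to a
degenerate configuration, based on Gale's construction of evenly spread points
on a sphere \cite{Ga}. This confines the points of small degree to thin
neighborhoods of subspaces in general position. The overall plan of choosing
generic isometries and then working one orbit at a time goes back to
\cite{KL} and \cite{KS}.

\section{Preliminaries}

For descriptive set theory see \cite{K}. Our graphs are locally finite and may
have parallel edges. Two parallel edges form a cycle. A \define{walk} is
always required to be nonbacktracking, meaning that consecutive edges are
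distinct, and its \define{length} is its number of edges. A \define{path} is a
walk with distinct vertices. A set of vertices is \define{invariant} if it is
a union of connected components. A graph is \define{Borel} if its vertex set
is a Borel subset of a Polish space and the number of edges between two
vertices is a Borel function of the pair.

\begin{thm}[{\cite[Lemmas 3.3 and 3.4]{CMU}}]\label{decomp}
  Let $G$ be a locally finite acyclic Borel graph on a Polish space $X$ in
  which every vertex has degree at least $2$, and let $n \geq 1$. There is an
  invariant Borel set $D$ such that $X \setminus D$ is meager and
  $G \restriction D$ has a Borel path decomposition of length at least $n$.
\end{thm}

The theorem remains true when $X$ is a Borel subset of a Polish space $Y$ and
``meager'' refers to $Y$. To see this, write $X$ as the disjoint union of a
$G_\delta$ subset of $Y$ and a meager Borel set. Give the second set a Polish
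topology with the same Borel sets, and give $X$ the sum topology. Every meager
set for this topology is meager in $Y$.

A property holds \define{generically} if it holds outside a meager set. Recall
that $\SO(d)^m$ is Zariski dense in the irreducible variety $\SO(d,\C)^m$.
Hence if a matrix depends polynomially on $R$ and has rank at least $k$ for
some $R \in \SO(d,\C)^m$, then it has rank at least $k$ for generic
$R \in \SO(d)^m$.

From now on $d$ and $m$ are as in Theorem~\ref{main}. Let $\Gamma$ be the free
group on $\gamma_1, \ldots, \gamma_m$, and put
\[H = \langle \gamma_1, \ldots, \gamma_{m-1} \rangle, \qquad t = \gamma_m.\]
If $\gamma \notin H$, then $H \cap \gamma H \gamma^{-1}$ is trivial. Fix an
embedding of $\Gamma$ in $\SU(2)$. The eigenvalues of a nontrivial element of
$\Gamma$ are then not roots of unity. For odd $r$, let $V_r$ be the real
irreducible orthogonal representation of $\SU(2)$ of dimension $r$. Its
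complexification is the symmetric power $\mathrm{Sym}^{r-1}(\C^2)$. The second
part of the following lemma is a theorem of Dekker \cite{De} and Borel
\cite{Bo}.

\begin{lemma}\label{reps}
  \begin{enumerate}
    \item If $w_1, \ldots, w_s \in \Gamma$ are distinct and $s \leq r$, then
    $w_1 f, \ldots, w_s f$ are linearly independent for generic $f \in V_r$.
    \item There is a homomorphism $\Gamma \to \SO(d)$ under which no two
    noncommuting elements have a common nonzero fixed vector.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) No $w_i^{-1} w_j$ with $i \neq j$ is scalar, so there is $\xi \in \C^2$
  such that the vectors $w_j \xi$ span distinct lines. Their $(r-1)$st powers
  are independent by Vandermonde's determinant. So independence holds for
  $f = \xi^{r-1}$ in the complexification, and hence for generic $f \in V_r$.

  (2) Suppose $w \neq 1$ has eigenvectors $\xi, \eta \in \C^2$. Its fixed
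  vectors in $\mathrm{Sym}^{2k}(\C^2)$ are the multiples of $(\xi\eta)^k$. For
  $k \geq 1$ this vector determines the eigenlines of $w$, and elements with
  the same eigenlines commute. So we can use $V_d$ if $d$ is odd, and
  $V_3 \oplus V_{d-3}$ if $d \geq 6$ is even. If $d = 4$, we use the action of
  $\SU(2)$ on $\C^2$.
\end{proof}

\section{Baire measurable exact covers from path decompositions}
\label{covers}

An \define{incidence graph} is a bipartite graph whose two sides are called
\define{points} and \define{blocks}. It is Borel if the graph and both sides
are Borel. An \define{exact cover} is a set $A$ of blocks such that every
point has exactly one edge leading to $A$. A Borel incidence graph is
\define{nearly acyclic} if each component contains at most one cycle, and the
union of the components that contain a cycle is meager.

We build exact covers by \define{marking} vertices. A block is marked with $0$
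or $1$, and a point is marked with one of its edges. An edge $e$ joining a
point $x$ to a block $a$ is \define{satisfied} if both ends are marked and
\[\text{$x$ is marked $e$} \iff \text{$a$ is marked $1$}.\]
If all edges are satisfied and all vertices are marked, then the blocks marked
$1$ form an exact cover.

Along a path, a block marked $1$ forces the next block to be marked $0$. A
block marked $0$ forces the next one to be marked $1$ only if the point
between them has degree $2$. This motivates the following definition.

\begin{defn}
  A walk $z_0, z_1, \ldots, z_n$ is \define{rigid} if $z_0$ is a point and
  $z_i$ has degree at most $2$ whenever $4$ divides $i$.
\end{defn}

\begin{lemma}\label{extension}
  Suppose $G$ is an incidence graph in which every vertex has degree at least
  $2$, and there is no rigid walk of length $4\ell$.
  \begin{enumerate}
    \item If a path has length at least $4\ell+6$, then every marking of its
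    endpoints extends to a marking of the path that satisfies its edges.
    \item Every cycle has a marking that satisfies its edges.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Consider two edges at a point $x$ that lead to marked blocks. We can mark
  $x$ so as to satisfy both edges if the two marks differ, and also if both
  marks are $0$ and $x$ has degree at least $3$.

  (1) Let $a_1, \ldots, a_k$ be the blocks of the path in order, so that
  $k \geq 2\ell+3$, and let $x_j$ be the point between $a_j$ and $a_{j+1}$.
  The marks of the endpoints prescribe the marks of $a_1$ and $a_k$. Mark the
  blocks alternately, starting with the prescribed mark of $a_1$. If $a_k$
  receives its prescribed mark, we are done. Otherwise, take $i \in \{1,2\}$
  such that $a_i$ is marked $0$. The subpath from $x_i$ to $x_{i+2\ell}$ is
  not rigid, so some $x_j$ with $j \equiv i \pmod 2$ has degree at least $3$.
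  Switch the marks of all blocks after $x_j$. Now $a_k$ is marked correctly,
  and the only consecutive blocks with equal marks are $a_j$ and $a_{j+1}$,
  which are marked $0$.

  (2) If the cycle has an even number of blocks, mark them alternately.
  Suppose the number is odd. Going around the cycle repeatedly is a walk, so
  some point on it has degree at least $3$. Starting from this point, mark the
  blocks $0, 1, 0, \ldots, 1, 0$. (If there is just one block, mark it $0$.)
\end{proof}

\begin{lemma}\label{no_leaves}
  Suppose $G$ is a nearly acyclic Borel incidence graph in which every vertex
  has degree at least $2$, and there is no rigid walk of length $4\ell$. Then
  $G$ has a Baire measurable exact cover.
\end{lemma}
\begin{proof}
  Apply Theorem~\ref{decomp} to the union of the acyclic components. We obtain
  an invariant Borel set $D$ containing all but a meager set of the vertices,
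  and a Borel path decomposition $P_0, P_1, \ldots$ of $G \restriction D$ of
  length at least $4\ell+6$.

  At stage $i$ we mark the paths in $P_i$. These paths are disjoint, and only
  their endpoints can have been marked earlier. So by
  Lemma~\ref{extension}(1), the marking extends to each of them so as to
  satisfy its edges. We take the lexicographically least extension with
  respect to a fixed Borel linear order of the vertices. The result is a Borel
  marking of $D$ that satisfies every edge of $G \restriction D$.

  We mark the remaining components using the axiom of choice. In a component
  with a cycle, start by marking the cycle using Lemma~\ref{extension}(2). In
  an acyclic component, start by marking any one vertex. Then mark the other
  vertices in order of distance from the starting set. Each has exactly one
  edge leading to a previously marked vertex, and this edge can be satisfied
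  because all points have degree at least $2$.

  The blocks marked $1$ form an exact cover that differs from a Borel set by a
  meager set.
\end{proof}

Next we allow points of degree $1$, provided they are far apart.

\begin{lemma}\label{exact_cover}
  Suppose $\ell \geq 2$ and $G$ is a nearly acyclic Borel incidence graph such
  that
  \begin{enumerate}
    \item every point has degree at least $1$ and every block has degree at
    least $2$,
    \item there is no rigid walk of length $4\ell$, and
    \item no walk of length between $1$ and $20\ell$ both begins and ends at a
    point of degree $1$.
  \end{enumerate}
  Then $G$ has a Baire measurable exact cover.
\end{lemma}
\begin{proof}
  We will select the blocks that the points of degree $1$ force on us, and
  apply Lemma~\ref{no_leaves} to what remains.

  Call a point of degree $1$ a \define{root}. A \define{route} is a walk of
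  length at most $10\ell$, possibly $0$, that begins at a root. Two distinct
  routes cannot end at the same vertex. Otherwise we could follow one, return
  along the other, and cancel any backtracking to get a walk forbidden by (3).
  So the vertices within distance $10\ell$ of the roots form a rooted forest,
  where the depth of a vertex is the length of its route. At a vertex of depth
  less than $10\ell$, the edges other than the one to its parent lead to
  distinct children.

  Say that a block is \define{forced} if its route is rigid and has length
  congruent to $1$ modulo $4$. By (2), forced blocks have depth at most
  $4\ell-3$. A point is \define{covered} if it is adjacent to a forced block,
  and a block is \define{excluded} if it is a grandchild of a forced block.
  Every root is covered. Excluded blocks have depth congruent to $3$ modulo
  $4$, so they are not forced.

  Let $a$ be forced. Its parent $x$ is a root or has degree $2$, so $a$ is the
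  only child of $x$. If $x$ is not a root, then the block four levels above
  $a$ is forced, so the parent of $x$ is excluded. The neighbors of a child of
  $a$ are $a$ itself and excluded blocks. Hence every covered point has
  exactly one edge to a forced block, and all its other edges lead to excluded
  blocks.

  Let $G'$ be obtained by deleting the forced blocks, the excluded blocks, and
  the covered points. It is Borel and nearly acyclic, and its blocks have lost
  no edges. Call a point of $G'$ \define{weakened} if it has lost an edge. A
  weakened point $y$ is adjacent to an excluded block. Since parents of
  excluded blocks are covered, $y$ is a child of that block, and the edge to
  its parent is the only one it has lost. The depth of $y$ is a positive
  multiple of $4$ and is at most $4\ell$. If $y$ had degree $2$ in $G$, then
  its child would be forced and $y$ would be covered. So $y$ has degree at
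  least $3$ in $G$. It follows that every vertex of $G'$ has degree at least
  $2$ in $G'$.

  A walk in $G'$ of length between $1$ and $6\ell$ that begins at a weakened
  point $y$ cannot end at a weakened point. Indeed, it extends the route of
  $y$ to a longer route. So its last edge joins its final vertex to the parent
  of that vertex, and a weakened point has no such edge in $G'$.

  Now suppose $z_0, \ldots, z_{8\ell+4}$ is a rigid walk of $G'$. By (2), some
  $z_i$ with $i \in \{0, 4, \ldots, 4\ell\}$ is weakened. Since
  $4\ell+4 \leq 6\ell$, none of $z_{i+4}, \ldots, z_{i+4\ell+4}$ is weakened.
  These vertices then form a rigid walk of $G$, contradicting (2).

  So Lemma~\ref{no_leaves} applies to $G'$ with $2\ell+1$ in place of $\ell$.
  Adding the Borel set of forced blocks to a Baire measurable exact cover of
  $G'$ gives one for $G$.
\end{proof}

\section{Stabilizers for generic groups of isometries}
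\label{stabilizers}

Given a tuple $R = (R_1, \ldots, R_m)$ of invertible $n \times n$ matrices and
a vector $b$, let $\Gamma$ act by
\[\gamma_i \cdot x = R_i x \quad (i < m), \qquad t \cdot x = R_m x + b.\]
Then $w \cdot x = R_w x + D_w b$ for $w \in \Gamma$, where $R_w$ and $D_w$ are
integer combinations of products of the matrices $R_i^{\pm 1}$. The subgroup
$H$ fixes the origin. We will show that for generic isometries this accounts
for all nonabelian stabilizers. For a related theorem about affine maps of the
plane, see \cite[Appendix C]{BGGT}.

For $\alpha, \beta \in \Gamma$, consider the $2n \times 2n$ matrix
\[M(R) = \begin{bmatrix} R_\alpha - I & D_\alpha \\
R_\beta - I & D_\beta \end{bmatrix}.\]
Its rank is invariant under simultaneous conjugation of the $R_i$ and is
additive under direct sums. We first estimate it in two small cases. Below,
$\Ad$ is the three-dimensional adjoint representation of $\SL_2(\C)$. The
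trace computation in part (2) is the one underlying Goldman and Margulis's
interpretation of the Margulis invariant \cite{GM}.

\begin{lemma}\label{ranks}
  Suppose $\alpha, \beta \in \Gamma$ do not commute and do not lie in a common
  conjugate of $H$.
  \begin{enumerate}
    \item There is $R \in \SL_2(\C)^m$ with $\rank M(R) \geq 3$.
    \item There is $R \in \SL_2(\C)^m$ with $\rank M(\Ad R) \geq 4$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use the Bass--Serre tree $T$ of $\Gamma = H * \langle t \rangle$. Its
  vertices are the cosets $\gamma H$. For $\gamma \in \Gamma$ and
  $\sigma = \pm 1$ it has a directed edge $(\gamma,\sigma)$ from $\gamma H$ to
  $\gamma t^\sigma H$, whose reverse is $(\gamma t^\sigma, -\sigma)$. The
  group $\Lambda = \langle \alpha, \beta \rangle$ is finitely generated and
  fixes no vertex. Hence it has an element that fixes no vertex
  \cite[I.6.5]{Se}, and the union of the axes of all such elements is a
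  $\Lambda$-invariant subtree $T'$ with finitely many $\Lambda$-orbits of
  edges \cite[Section 7]{Ba}. The tree $T'$ has no leaves. It is not a line,
  because $\Lambda$ is a nonabelian free group acting freely on directed
  edges. So it has a vertex of degree at least $3$.

  Index the coordinates of $\C^2$ by $\sigma = \pm 1$. Let
  $\rho \colon H \to \SL_2(\C)$ be a generic conjugate of our embedding of $H$
  in $\SU(2)$. We claim that
  \begin{enumerate}
    \item[(i)] if $h \neq 1$, then no entry of $\rho(h)$ is zero, and
    \item[(ii)] if $h_1, h_2, h_3$ are distinct, then for each $\sigma$ the
    $\sigma$th rows of the three matrices $\rho(h_j)$ do not lie on an affine
    line.
  \end{enumerate}
  It suffices to see that each single condition holds for some conjugate. For
  (i), this is because $\rho(h)$ is diagonalizable and not scalar. If (ii)
  failed for every conjugate, then the three vectors $\xi\rho(h_j)$ would be
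  collinear for every row vector $\xi$. We may assume $h_1 = 1$. Since
  $\rho(h_2) - I$ is invertible, we would have
  $\rho(h_3) - I = c(\rho(h_2) - I)$ for some scalar $c$. Taking the
  determinant of $\rho(h_3)$ gives $c(1-c)(\tr\rho(h_2) - 2) = 0$. So $c$ is
  $0$ or $1$, and $h_3$ is $h_1$ or $h_2$, a contradiction.

  (1) For $p \in \C^2$, define linear functionals on $\C^2 \times \C$ by
  \[\varphi_{h,\sigma}(y,s) = (\rho(h)y)_\sigma - s p_\sigma
  \qquad (h \in H,\ \sigma = \pm 1).\]
  By (i), the rows of the matrices $\rho(h)$ belonging to distinct pairs
  $(h,\sigma)$ are not proportional. So any two of these functionals together
  with the coordinate $s$ are linearly independent.

  For generic $p$, any three of the functionals are independent as well.
  Indeed, the rows belonging to three pairs $(h_j,\sigma_j)$ satisfy a linear
  relation that is unique up to scaling, and its coefficients $c_j$ are all
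  nonzero. We need $\sum_j c_j p_{\sigma_j} \neq 0$. If the $\sigma_j$ are all
  equal, then $\sum_j c_j \neq 0$ by (ii). Otherwise one coordinate of $p$
  occurs just once in the sum. In both cases the sum is a nonzero linear
  function of $p$. Fix a generic $p$.

  For real $\lambda > 1$, put $R_i = \rho(\gamma_i)$ for $i < m$, let $R_m$
  multiply the $\sigma$th coordinate by $\lambda^\sigma$, and put
  $b = p - R_m p$. Let $\Gamma$ act linearly on $\C^2 \times \C$ by
  $w(y,s) = (R_w y + s D_w b, s)$. Then
  $\varphi_{1,\sigma} \circ t = \lambda^\sigma \varphi_{1,\sigma}$. We show
  that for large $\lambda$, the group $\Lambda$ fixes no nonzero vector. This
  says that the matrix
  \[\begin{bmatrix} R_\alpha - I & D_\alpha b \\
  R_\beta - I & D_\beta b \end{bmatrix}\]
  has rank $3$, which implies (1).

  Suppose $\Lambda$ fixes $\xi = (y,s)$. For a directed edge
  $e = (\gamma,\sigma)$ of $T'$, put $\xi_e = \gamma^{-1}\xi$. This vector
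  depends only on the $\Lambda$-orbit of $e$, so we can define
  $N = \max_e \|\xi_e\|$. Below, $C$ denotes constants independent of
  $\lambda$ and $\xi$. If $\bar e$ is the reverse of $e$, then
  $\xi_e = t^\sigma \xi_{\bar e}$, so
  \[|\varphi_{1,-\sigma}(\xi_e)| =
  \lambda^{-1} |\varphi_{1,-\sigma}(\xi_{\bar e})| \leq CN/\lambda.\]
  An edge $e'$ of $T'$ leaving the same vertex as $e$ has the form
  $(\gamma h^{-1}, \sigma')$, and $\xi_{e'} = h\xi_e$. Applying the last
  estimate to $e'$ gives
  \[|\varphi_{h,-\sigma'}(\xi_e)| \leq CN/\lambda. \tag{*}\]
  Distinct edges $e'$ give distinct functionals in (*).

  At a vertex of degree at least $3$ we get three independent functionals, so
  $\|\xi_e\| \leq CN/\lambda$ for an edge $e$ leaving that vertex. In
  particular $|s| \leq CN/\lambda$. For an arbitrary edge $e$ of $T'$ we get
  at least two functionals, and the last coordinate of $\xi_e$ is $s$. So
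  again $\|\xi_e\| \leq CN/\lambda$. Only finitely many orbits of edges need
  to be considered, so the constant can be chosen uniformly. Thus
  $N \leq CN/\lambda$, and $\xi = 0$ when $\lambda$ is large.

  (2) Take $w \in \Lambda$ fixing no vertex of $T$. It is conjugate either to
  a nontrivial power of $t$, or to a word $t^{n_1} h_1 \cdots t^{n_k} h_k$
  with all $n_j \neq 0$ and $h_j \in H \setminus \{1\}$. If
  $R_i = \rho(\gamma_i)$ for $i < m$ and $R_m = \diag(\lambda,\lambda^{-1})$,
  then $\tr R_w$ is a nonconstant Laurent polynomial in $\lambda$. In the
  first case this is clear. In the second case the coefficient of
  $\lambda^{\sum |n_j|}$ is a product of entries of the $\rho(h_j)$, which is
  nonzero by (i).

  Hence the derivative of $\tr R_w$ with respect to $R_m$ is nonzero on a
  nonempty Zariski open subset of $\SL_2(\C)^m$. The first three columns of
  $M(\Ad R)$ are independent on another such set, by the case $d = 3$ of the
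  proof of Lemma~\ref{reps}(2). Choose $R$ in both sets. Choose
  $b \in \mathfrak{sl}_2(\C)$ so that, when $R_m$ is replaced by
  $\exp(sb)R_m$, the derivative of $\tr R_w$ at $s = 0$ is nonzero.

  For $\gamma \in \Gamma$, let $\dot R_\gamma$ be the derivative of $R_\gamma$
  at $s=0$, and put $c_\gamma = \dot R_\gamma R_\gamma^{-1}$. Then
  $c_{\gamma\gamma'} = c_\gamma + \Ad(R_\gamma)c_{\gamma'}$, $c_t = b$, and
  $c_h = 0$ for $h \in H$. So the action defined by $\Ad R$ and $b$ is
  $\gamma \cdot x = \Ad(R_\gamma)x + c_\gamma$. If $w \cdot x = x$, then
  \[\tr \dot R_w = \tr(c_w R_w) = \tr\bigl((x - R_w x R_w^{-1})R_w\bigr) = 0,\]
  contrary to the choice of $b$. So $\alpha$ and $\beta$ have no common fixed
  point. Therefore the column space of $M(\Ad R)$ is not spanned by its first
  three columns, and (2) follows.
\end{proof}

Say that $(R,b) \in \SO(d)^m \times \R^d$ is \define{good} if its action on
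$\R^d$ is faithful, $\Stab(0) = H$, and every point outside $\Gamma \cdot 0$
has abelian stabilizer.

\begin{lemma}\label{good}
  A generic $(R,b) \in \SO(d)^m \times \R^d$ is good.
\end{lemma}
\begin{proof}
  Fix noncommuting $\alpha, \beta \in \Gamma$. Suppose first that they lie in
  $\gamma H \gamma^{-1}$. By Lemma~\ref{reps}(2), for generic $R$ the only
  common fixed point of $\gamma^{-1}\alpha\gamma$ and $\gamma^{-1}\beta\gamma$
  is $0$, since this is a rank condition. So the only common fixed point of
  $\alpha$ and $\beta$ is $\gamma \cdot 0$.

  Suppose next that they lie in no common conjugate of $H$. The sum of two
  copies of the standard representation of $\SL_2(\C)$ is its action on
  $2 \times 2$ matrices by left multiplication, which preserves the
  determinant form. The adjoint representation preserves the Killing form. So
  Lemma~\ref{ranks} gives a tuple in $\SO(4,\C)^m$ with $\rank M \geq 6$, and
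  a tuple in $\SO(3,\C)^m$ with $\rank M \geq 4$. If $d \neq 5$, then $d$ is a
  sum of $3$'s and $4$'s, and a direct sum of these tuples has $\rank M > d$.
  If $d = 5$, we add a trivial one-dimensional summand to the first tuple and
  use $6 > 5$.

  Hence $\rank M(R) > d$ for generic $R \in \SO(d)^m$. For such $R$, the
  vectors $b$ for which $\alpha$ and $\beta$ have a common fixed point form a
  proper subspace. Indeed, they are the $b$ for which $(D_\alpha b, D_\beta b)$
  lies in the span of the first $d$ columns of $M(R)$. The set of $(R,b)$
  admitting a common fixed point is $F_\sigma$, so it is meager by the
  Kuratowski--Ulam theorem.

  There are countably many pairs $\alpha, \beta$. So for generic $(R,b)$, if
  noncommuting $\alpha$ and $\beta$ fix $x$, then there is $\gamma$ with
  $\alpha, \beta \in \gamma H \gamma^{-1}$ and $x = \gamma \cdot 0$. In
  particular, stabilizers outside $\Gamma \cdot 0$ are abelian. The kernel of
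  the action is then an abelian normal subgroup of $\Gamma$, so it is trivial.
  Finally, suppose $w \neq 1$ fixes $0$. Choose $h \in H$ that does not
  commute with $w$. Then $h$ and $w$ lie in a common conjugate of $H$, which
  must be $H$ because it contains $h$. So $\Stab(0) = H$.
\end{proof}

\section{Baire measurable divisions of the ball}
\label{division}

In this section we prove Theorem~\ref{main}. We may assume $B$ is the open or
closed unit ball centered at $0$.

Given $(R,b) \in \SO(d)^m \times \R^d$ with $0 < |b| < 1/2$, we define a Borel
incidence graph $G(R,b)$ on the disjoint union of two copies of $\R^d$. Its
points are the elements of $B$, and its blocks are the elements of
\[K = \{a \in \R^d \setminus \{0\} \colon
\gamma_i \cdot a \in B \text{ for all } i\}.\]
For each $i$, the block $a$ is joined to the point $\gamma_i \cdot a$ by an
edge with \define{label} $i$. If $A$ is an exact cover of $G(R,b)$, then the
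sets $\gamma_1 \cdot A, \ldots, \gamma_m \cdot A$ partition $B$. So our goal
is to choose $(R,b)$ so that Lemma~\ref{exact_cover} applies.

Every block has degree $m$. To describe the degrees of the points, put
\[\varepsilon = |b|, \qquad q = t^{-1} \cdot 0, \qquad
v_i = R_i q/\varepsilon \quad (i < m), \qquad v_m = -R_m q/\varepsilon.\]
The $v_i$ are unit vectors, and $t \cdot x = R_m(x - q)$. We have
$K \cup \{0\} = B \cap (B+q)$, and $\gamma_i$ maps this set onto
$B \cap (B + \varepsilon v_i)$. So $x \in B$ has an edge labeled $i$ if and
only if $x - \varepsilon v_i \in B$ and $x \neq \gamma_i \cdot 0$. This has
three consequences.
\begin{enumerate}
  \item[(D1)] The point $0$ has degree $1$.
  \item[(D2)] If $0 < |x| < 1 - \varepsilon$, then $x$ has degree at least
  $m-1$.
  \item[(D3)] If $x \in B$, $|x| \geq 1 - \varepsilon$, and
  $\langle x, v_i \rangle > \varepsilon/2$, then $x$ has an edge labeled $i$.
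\end{enumerate}
For (D3), note that its hypothesis gives $|x - \varepsilon v_i| < |x|$.

Consider a walk that begins at a point $x$ and has labels
$i_1, j_1, \ldots, i_k, j_k$. It ends at the point $w \cdot x$, where
\[w = \gamma_{j_k}\gamma_{i_k}^{-1} \cdots \gamma_{j_1}\gamma_{i_1}^{-1}.\]
We call $w$ the \define{word} of the walk. The edges at any vertex have
distinct labels, so this word is reduced. The word of a cycle is cyclically
reduced.

\begin{lemma}\label{acyclic}
  If $(R,b)$ is good and $0 < |b| < 1/2$, then $G(R,b)$ is nearly acyclic, and
  the component of the point $0$ is acyclic.
\end{lemma}
\begin{proof}
  Each component lies within one $\Gamma$-orbit. Suppose a cycle passes
  through a point $x = \gamma \cdot 0$. Its word $w \neq 1$ lies in
  $\Stab(x) = \gamma H \gamma^{-1}$ and is cyclically reduced, so $w \in H$.
  Hence $\gamma \in H$ and $x = 0$, contradicting (D1). So the components
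  lying in $\Gamma \cdot 0$ are acyclic.

  If $x$ is a point in any other component, then reading words embeds the
  fundamental group of that component in the abelian group $\Stab(x)$. So the
  component has at most one cycle. If it has one, then it lies in the orbit of
  a fixed point of some $w \neq 1$. Since the action is faithful, the fixed
  points of each such $w$ form a nowhere dense set. Hence the components with
  a cycle have meager union.
\end{proof}

We now describe the degenerate configuration. Let $c = 1$ if $d$ is even and
$c = 2$ if $d$ is odd, so that $r = d - c$ is odd. The hypotheses of
Theorem~\ref{main} say that
\[m \geq d+1 \quad \text{and} \quad m \geq c+6.\]
Write $\R^d$ as an orthogonal sum $E \oplus V_r$, where $\dim E = c$. Put
$\sigma_i = (-1)^i$ for $i < m$, and $\sigma_m = -(-1)^m$. Let $Q_i$ act on
$E$ as the scalar $\sigma_i$, and on $V_r$ as $\sigma_i^c$ times the action of
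$\gamma_i$. Then $\det Q_i = \sigma_i^{c(r+1)} = 1$, so
$Q = (Q_1, \ldots, Q_m) \in \SO(d)^m$. For every $w \in \Gamma$, the matrix
$Q_w$ acts on $V_r$ as $\pm w$.

Let $f_0, \ldots, f_{c-1}$ be an orthonormal basis of $E$, and let
$f_c, \ldots, f_{d-1}$ be a generic basis of $V_r$, not necessarily
orthogonal. For $k \in \{0,1,2\}$, define
\[U_k = \{x \in \R^d \colon \langle x, f_j \rangle = 0 \text{ for all }
j \leq \min(m-2k-2,\, d-1)\}.\]
The points of degree at most $k$ will lie near $U_k$. Since $m \geq d+1$, we
have $U_0 = \{0\}$ and $\dim U_1 = \max(d-m+3, 0) \leq 2$. Since
$m \geq c+6$, we have $U_1 \subseteq U_2 \subseteq V_r \cap f_c^\perp$.

\begin{lemma}\label{position}
  \begin{enumerate}
    \item If $w_1, \ldots, w_r \in \Gamma$ are distinct and
    $Q_{w_j} x \in U_2$ for all $j$, then $x = 0$.
    \item If $w \neq 1$, then $Q_w U_1 \cap U_1 = \{0\}$.
  \end{enumerate}
\end{lemma}
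\begin{proof}
  There are countably many conditions, so it suffices to show that each one
  holds for a generic basis.

  (1) The vector $x$ lies in $V_r$ and is orthogonal to each $w_j^{-1} f_c$.
  For generic $f_c$ these vectors span $V_r$, by Lemma~\ref{reps}(1).

  (2) We may assume $U_1 \neq \{0\}$. Then $d \geq m-2 \geq c+4$, so
  $r \geq 4$. By Lemma~\ref{reps}(1) there is $f \in V_r$ such that
  $f, wf, w^2 f, w^3 f$ are independent. Let $U$ be the span of $f$ if
  $\dim U_1 = 1$, and the span of $f$ and $w^2 f$ if $\dim U_1 = 2$. Then
  $wU \cap U = \{0\}$. This is a Zariski open condition on a subspace of $V_r$
  of the given dimension, so it holds for a generic such subspace. Since $U_1$
  is the orthogonal complement in $V_r$ of an initial segment of the basis, it
  holds for $U_1$ when the basis is generic.
\end{proof}

For $\delta > 0$ and $1 \leq i \leq m$, put
\[u_i(\delta) = (-1)^i \sum_{j=0}^{d-1} (i\delta)^j f_j.\]
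These are Gale's vectors \cite{Ga}, taken from a very short arc of the moment
curve. Let $Z_k(\delta)$ be the set of unit vectors $x$ such that
$\langle x, u_i(\delta) \rangle \leq 0$ for all but at most $k$ indices $i$.

\begin{lemma}\label{gale}
  Suppose $k \in \{0,1,2\}$, $\delta_n \to 0$, $x_n \in Z_k(\delta_n)$, and
  $x_n \to x$. Then $x \in U_k$.
\end{lemma}
\begin{proof}
  Let $F_n(s) = \sum_j \langle x_n, f_j \rangle s^j$. Then
  $(-1)^i F_n(i\delta_n) \leq 0$ for all but at most $k$ indices $i$. From a
  sequence of integers of alternating parity we can delete any term, together
  with one of its neighbors, and retain the alternation. So there are $m-2k$
  increasing points of $[\delta_n, m\delta_n]$ at which $F_n$ is alternately
  nonnegative and nonpositive. By the mean value theorem, the $j$th derivative
  of $F_n$ alternates in the same way at $m-2k-j$ points of this interval. In
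  particular, it has a zero there if $j \leq m-2k-2$. Letting $n \to \infty$
  gives $\langle x, f_j \rangle = 0$ for all $j \leq \min(m-2k-2, d-1)$.
\end{proof}

\begin{lemma}\label{choice}
  For every $\eta \in (0,1/2)$ there is a good $(R,b)$ such that
  $0 < |b| < \eta$, $\|R_i - Q_i\| < \eta$ for all $i$, and the following
  holds for $k \in \{0,1,2\}$. Every point $x \neq 0$ of degree at most $k$ in
  $G(R,b)$ is within $\eta$ of a unit vector in $U_k$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{gale} and compactness, if $\delta$ is small then every element
  of $Z_k(\delta)$ is within $\eta/2$ of a unit vector in $U_k$. Let
  $\hat u_i = u_i(\delta)/|u_i(\delta)|$. As $\delta \to 0$, this vector tends
  to $(-1)^i f_0$, which equals $Q_i f_0$ for $i < m$ and $-Q_m f_0$ for
  $i = m$. So we can fix a small $\delta$ and $R' \in \SO(d)^m$ with
  $\|R'_i - Q_i\| < \eta/2$ for all $i$, such that
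  \[R'_i f_0 = \hat u_i \quad (i < m), \qquad -R'_m f_0 = \hat u_m.\]

  The map $(R,b) \mapsto (R,q)$ is a homeomorphism. So by Lemma~\ref{good}
  there is a sequence of good pairs with $q \neq 0$ along which $R \to R'$,
  $q \to 0$, and $q/|q| \to f_0$. Along this sequence $\varepsilon \to 0$ and
  $v_i \to \hat u_i$.

  By (D2) and (D3), a point $x \neq 0$ of degree at most $k$ satisfies
  $1 - \varepsilon \leq |x| \leq 1$, and
  $\langle x, v_i \rangle \leq \varepsilon/2$ for all but at most $k$ indices
  $i$. So any limit of such points along a subsequence belongs to
  $Z_k(\delta)$. Hence all sufficiently late terms of the sequence have the
  required properties.
\end{proof}

It remains to combine these lemmas.

\begin{proof}[Proof of Theorem~\ref{main}.]
  For each $n \geq 3$, apply Lemma~\ref{choice} with $\eta = 1/n$, and let
  $G_n$ be the resulting graph. We show that for large $n$ it satisfies the
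  hypotheses of Lemma~\ref{exact_cover} with $\ell = d$.

  By Lemma~\ref{acyclic}, $G_n$ is nearly acyclic. There is no unit vector in
  $U_0$, so by Lemma~\ref{choice} and (D1) every point has degree at least
  $1$. Every block has degree $m$. So hypothesis (1) holds.

  Suppose that hypothesis (2) or (3) fails for infinitely many $n$. For each
  such $n$, take a walk witnessing the failure. It has length between $1$ and
  $20\ell$, and both of its ends are points of degree at most $2$.

  For large $n$ this walk avoids the point $0$. Indeed, by (D1) the point $0$
  could only be an end of the walk. The points adjacent to a block $a$ have
  norm $|a|$ or $|a-q|$, so the norms of consecutive points on the walk differ
  by at most $\varepsilon$. The other end would therefore have norm at most
  $10\ell\varepsilon < 1 - \varepsilon$, and so it would also be $0$ by (D2).
  This is impossible, since the component of $0$ is acyclic.

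  Pass to a subsequence along which the same hypothesis fails, the walks have
  the same sequence of labels, and their initial points converge. By
  Lemma~\ref{choice}, the limit $x$ is a unit vector. For each $w \in \Gamma$,
  the isometry by which $w$ acts converges to $Q_w$.

  Suppose hypothesis (2) fails, so that the walks are rigid and have length
  $4\ell$. The words of their initial segments of lengths
  $0, 4, \ldots, 4\ell$ are $\ell + 1 \geq r$ distinct elements of $\Gamma$.
  These segments end at points of degree at most $2$. So by
  Lemma~\ref{choice}, $Q_w x \in U_2$ for each of these words $w$. This
  contradicts Lemma~\ref{position}(1).

  Suppose instead that hypothesis (3) fails, so that both ends of the walks
  have degree $1$. Let $w \neq 1$ be their word. By Lemma~\ref{choice}, both
  $x$ and $Q_w x$ belong to $U_1$. This contradicts Lemma~\ref{position}(2).

  Hence for large $n$, Lemma~\ref{exact_cover} gives a Baire measurable exact
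  cover $A$ of $G_n$. Let $g_i$ be the orientation-preserving isometry by
  which $\gamma_i$ acts. Then $g_1 A, \ldots, g_m A$ partition $B$.
\end{proof}

\end{document}
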